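\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,stmaryrd,ytableau,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\vs}{\varsigma}
\newcommand{\idpt}{\mathrm{p}_\varsigma}
\newcommand{\Hecke}{\mathsf{H}_\varsigma}
\newcommand{\RSYT}{\mathrm{RSYT}^\lambda_\varsigma}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
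\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\iv}[2]{\llbracket #1,#2\rrbracket}

\title[Fused Specht polynomials beyond two columns]{Fused Specht Polynomials beyond Two Columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lafay, Peltola, and Roussillon proved that the fused Specht polynomials of a two-column shape realize a simple module of the fused Hecke algebra, and conjectured the same for every shape. We disprove this conjecture. We show that their theorem holds for all shapes not containing $(3,2,2,1)$, that it fails for $(3,2,2,1)$ itself, and that it holds for only polynomially many shapes of each size. We decide it for every shape with at most four rows. We also prove a replacement valid for all shapes and valences: with $k$ columns, it suffices to fuse each group of variables to $\lceil k/2\rceil$ points instead of one. At least $k/3$ points are needed in general.
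\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article asks when the fusion of Specht polynomials loses information. The answer has a positive part, which rests on leading monomials, and a negative part, which rests on a symmetry of the Wronskian and on a dimension count. Both use only the classical representation theory of the symmetric and general linear groups. We first recall where the question comes from.

\smallskip

The Specht polynomials of shape $\lambda\vdash n$ are products of Vandermonde determinants, one for each column of $\lambda$. They span a simple module $P^\lambda$ of the symmetric group $\mathfrak S_n$~\cite{Peel}. Divide the $n$ variables into blocks whose sizes are the \emph{valences} $\vs=(s_1,\ldots,s_d)$, and let $\idpt$ antisymmetrize each block. The nonzero spaces $\idpt(P^\lambda)$ are then the simple modules of the \emph{fused Hecke algebra} $\Hecke=\idpt\,\bC[\mathfrak S_n]\,\idpt$, see~\cite{CP,LPR}.

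Motivated by fusion in conformal field theory, Lafay, Peltola, and Roussillon~\cite{LPR} divided the elements of $\idpt(P^\lambda)$ by the Vandermonde determinants of the blocks, and then merged the variables of each block into one. This produces the \emph{fused Specht polynomials} $\cF_T$, in $d$ variables. Their main algebraic result \cite[Thm.~2.16]{LPR} says that for two-column shapes this operation is injective, so that the $\cF_T$ form a basis of a simple $\Hecke$-module. From it they obtain a basis of degenerate conformal blocks with central charge $c=1$; for the relation of such blocks to the Gaussian free field, see~\cite{KPS}. They conjectured that the theorem holds for every shape \cite[Conj.~2.17]{LPR}. We know of no earlier progress on this conjecture. The three-column independence result of Lafay, Le, and Roussillon~\cite{LLR} concerns a different operation, in which variables are identified without being antisymmetrized.

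\smallskip

\textbf{Short description of our results.}
The conjecture is false. With four blocks $(y_i,z_i)$ of size two, the nonzero polynomial
\begin{equation}\label{eq:intro}
\prod_{i=1}^4 (z_i-y_i)\;\times\;\det\Big(1,\;\; y_i+z_i,\;\; y_iz_i,\;\; (y_i-z_i)^2\Big)_{i=1}^4
\end{equation}
belongs to $\idpt(P^{(3,2,2,1)})$, and fusion turns the last column of the determinant into zero. The two-column results of~\cite{LPR} are not affected.

This example marks the limit of the theorem in a precise sense. In Theorem~\ref{thm:positive}, we extend \cite[Thm.~2.16]{LPR} to all shapes that do not contain $(3,2,2,1)$. This is the largest class of shapes closed under taking subdiagrams on which it holds. We also extend it to arbitrary shapes when at most three valences exceed one, and three cannot be replaced by four.

The failure is not sporadic. Theorem~\ref{thm:negative} gives infinite families of counterexamples with three columns. They include the rectangles of even height, for which fusion can kill asymptotically at least half of the module. With four columns, it can kill all but an arbitrarily small fraction. Theorem~\ref{thm:shapes} determines the shapes with at most four rows for which the conjecture is true, and shows that it is true for only $O(n^{14})$ of all the shapes with $n$ boxes.

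Lastly, Theorem~\ref{thm:partial} is a corrected form of the conjecture, with no restriction on the shape or the valences. If $\lambda$ has $k$ columns and the variables of each block are allowed to take $\lceil k/2\rceil$ distinct values, then no information is lost. For $k=2$, this is the theorem of~\cite{LPR}. The number $\lceil k/2\rceil$ is optimal for $k\le4$, and within a factor $3/2$ of optimal as $k\to\infty$. Remark~\ref{rem:open} lists what we leave open.

Section~\ref{sec:setting} contains the precise statements. The positive results are proven in Section~\ref{sec:positive}, by developing the leading-monomial method of \cite[Lem.~2.31--2.32]{LPR}. The linear relations are constructed in Section~\ref{sec:negative}. One ingredient there is the invariance of the Wronskian under the Lagrangian involution, which we take from Hein, Sottile, and Zelenko \cite[Lem.~8]{HeSZ}; see also~\cite{HuSZ}. Section~\ref{sec:shapes} treats the classification of shapes.

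\section{Fused Specht polynomials and highest-weight vectors}\label{sec:setting}

In this section, we fix notation, state the main theorems, and rewrite fusion as a tensor product of Wronskians. We identify a partition $\lambda=(\lambda_1,\lambda_2,\ldots)\vdash n$ with its Young diagram, whose rows have lengths $\lambda_1,\lambda_2,\ldots$ We write $\iv ab=\{a,\ldots,b\}$.

\subsection{The fusion map}

For a numbering $N$ of the boxes of $\lambda$ by $1,\ldots,n$, the Specht polynomial $\cP_N$ is the product of $x_b-x_a$ over all pairs such that $a$ lies above $b$ in the same column. These polynomials span $P^\lambda$. Valences $\vs=(s_1,\ldots,s_d)\in\bZ_{>0}^d$ with sum $n$ cut $\iv1n$ into consecutive blocks $B_1,\ldots,B_d$ of sizes $s_1,\ldots,s_d$. Let $\idpt$ be the idempotent that antisymmetrizes each block, and set
\[
P^\lambda_\vs:=\idpt(P^\lambda),\qquad
\Delta_\vs:=\prod_{i=1}^d\;\prod_{a<b\text{ in }B_i}(x_b-x_a),\qquad
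\psi_\vs(f):=\Big[\frac{f}{\Delta_\vs}\Big]_{\mathrm{eval}} .
\]
Here $f$ is any polynomial antisymmetric in each block, and the evaluation replaces all variables of the $i$-th block by a single variable, again called $x_i$.

Let $\RSYT$ be the set of fillings of $\lambda$ with $s_i$ entries equal to $i$, increasing strictly along rows and weakly down columns. For $T\in\RSYT$, let $\tilde T$ be the numbering that replaces the entries $i$ by the elements of $B_i$ in increasing order, the columns being read from top to bottom and from left to right. The fused Specht polynomial is $\cF_T:=\psi_\vs(\idpt.\cP_{\tilde T})$.

We use two facts from \cite[Lem.~2.3, Cor.~2.8, Prop.~2.11]{LPR}. The polynomials $\idpt.\cP_{\tilde T}$, for $T\in\RSYT$, form a basis of $P^\lambda_\vs$. The nonzero spaces $P^\lambda_\vs$ form a complete set of pairwise non-isomorphic simple $\Hecke$-modules.

\begin{definition}
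The pair $(\lambda,\vs)$ is \emph{faithful} if $\psi_\vs$ is injective on $P^\lambda_\vs$, that is, if $\{\cF_T\;|\;T\in\RSYT\}$ is linearly independent. The shape $\lambda$ is \emph{faithful} if $(\lambda,\vs)$ is faithful for all $\vs$.
\end{definition}

For a faithful pair, $\psi_\vs$ carries the action of $\Hecke$ over to the span of the $\cF_T$ and becomes an isomorphism of modules. Thus, \cite[Thm.~2.16]{LPR} says that two-column shapes are faithful, and \cite[Conj.~2.17]{LPR} says that all shapes are. Since $P^\lambda$ is stable under permutations of the variables, faithfulness does not depend on the order of the valences.

\subsection{Main theorems}

The number of \emph{corners} of a shape is the number of its distinct nonzero row lengths.

\begin{theorem}\label{thm:positive}
Let $\lambda$ have $m$ rows and $\mathsf c$ corners, and let $\mathsf e$ be the number of indices $i$ with $2\le s_i\le m-2$. The pair $(\lambda,\vs)$ is faithful in each of the following cases:
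\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\lambda$ does not contain $(3,2,2,1)$;
\item $\mathsf e\le3$; or $\mathsf e=4$ and $\mathsf c\le2$; or $\mathsf e=5$ and $\mathsf c=1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:negative}
Let $s\ge2$ and $1\le a\le s-1$. The following three-column pairs are not faithful:
\[
\begin{array}{l|ccc}
\text{column lengths of }\lambda & (2s,\,s+a,\,s-a) & (2s,\,2s,\,s) & (2s,\,2s,\,2s)\\ \hline
\text{valences }\vs & (s^4) & (s^5) & (s^6)
\end{array}
\]
For the last pair, $\dim P^\lambda_\vs=\binom{s+4}4+\binom{s+2}4$, while the fused Specht polynomials span a space of dimension at most $\binom{s+4}4$.
\end{theorem}

For $s=2$, these shapes are $(3,2,2,1)$, $(3,3,2,2)$, and $(3,3,3,3)$, with $(\mathsf e,\mathsf c)=(4,3)$, $(5,2)$, and $(6,1)$. Hence, none of the bounds in Theorem~\ref{thm:positive}(b) can be raised.

\begin{corollary}\label{cor:sharp}
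\begin{enumerate}[label=\textnormal{(\alph*)}]
\item All subdiagrams of $\lambda$ are faithful if and only if $\lambda$ does not contain $(3,2,2,1)$.
\item The pair $(\lambda,(s^d))$ is faithful for every $\lambda\vdash sd$ if and only if $s=1$ or $d\le3$.
\item The only unfaithful pair with $n\le8$ is $((3,2,2,1),(2,2,2,2))$.
\end{enumerate}
\end{corollary}

\begin{theorem}\label{thm:shapes}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item A shape with at most four rows is unfaithful if and only if it has three columns of lengths $(4,3,1)$, $(4,4,2)$, or $(4,4,4)$.
\item A faithful shape with $m\ge4$ rows has $\lambda_4=O(\log\log m)$. The number of faithful shapes with $n$ boxes is $O(n^{14})$. The implied constants are absolute.
\end{enumerate}
\end{theorem}

For the last theorem, let $\fD^{(r)}_\vs\subset\bC^n$ be the set of points whose coordinates take at most $r$ distinct values within each block, and define the \emph{partial fusion map}
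\[
\psi^{(r)}_\vs(f):=(f/\Delta_\vs)\big|_{\fD^{(r)}_\vs},\qquad\text{so that}\quad\psi^{(1)}_\vs=\psi_\vs .
\]

\begin{theorem}\label{thm:partial}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Let $\lambda$ have at most $k$ columns, and let $r=\lceil k/2\rceil$. For all valences $\vs$, the map $\psi^{(r)}_\vs$ is injective on $P^\lambda_\vs$. Hence, the functions $\psi^{(r)}_\vs(\idpt.\cP_{\tilde T})$, for $T\in\RSYT$, form a basis of an $\Hecke$-module isomorphic to $P^\lambda_\vs$.
\item If $3r<k$ and $\varepsilon>0$, there are a shape $\lambda$ with $k$ columns and valences $\vs$ such that the rank of $\psi^{(r)}_\vs$ on $P^\lambda_\vs$ is less than $\varepsilon\dim P^\lambda_\vs$.
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:negative}, this shows that the least $r$ which works for all $k$-column shapes is $1,1,2,2$ for $k=1,2,3,4$.

It is convenient to restate partial fusion. An \emph{$r$-refinement} $\vs'$ of $\vs$ is obtained by replacing each valence by a composition of it into at most $r$ parts. Then $P^\lambda_\vs\subset P^\lambda_{\vs'}$. The quotient $f/\Delta_\vs$ is symmetric in each block, and $\Delta_\vs/\Delta_{\vs'}$ remains nonzero after the evaluation for $\vs'$. Therefore, for $f\in P^\lambda_\vs$,
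\begin{equation}\label{eq:refine}
\psi^{(r)}_\vs(f)=0\quad\Longleftrightarrow\quad\psi_{\vs'}(f)=0\ \text{ for every $r$-refinement $\vs'$ of $\vs$}.
\end{equation}

\subsection{Highest-weight vectors and Wronskians}

Fix $m\ge1$, and let $V$ be the space of polynomials in one variable of degree less than $m$, with basis $e_j=x^{j-1}/(j-1)!$ for $j\in\iv1m$. Then $V^{\otimes n}$ is the space of polynomials of degree less than $m$ in each of $x_1,\ldots,x_n$. It carries commuting actions of $\mathfrak S_n$ and $\GL(V)$, and
\[
W_\vs:=\idpt(V^{\otimes n})=\Lambda^{s_1}V\otimes\cdots\otimes\Lambda^{s_d}V .
\]
The space $\Lambda^sV$ has the basis $e_R=\det\big(e_{r_a}(x_b)\big)_{a,b=1}^s$, indexed by the sets $R=\{r_1<\cdots<r_s\}\subset\iv1m$. Let $E_{ij}\in\mathfrak{gl}(V)$ be the matrix unit sending $e_j$ to $e_i$, and put $E_j:=E_{j,j+1}$. If $j+1\in R$ and $j\notin R$, then $E_j$ acts on $e_R$ by replacing $j+1$ with $j$; otherwise $E_je_R=0$. A highest-weight vector is a weight vector killed by all $E_j$. We write $\Sch_\nu V$ for the simple module of highest weight $\nu$. Schur--Weyl duality, the Pieri rule, and Weyl's dimension formula are used as in~\cite{FH}.

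\begin{lemma}\label{lem:hw}
If $\nu\vdash n$ has at most $m$ rows, then $P^\nu_\vs$ is the space of highest-weight vectors of weight $\nu$ in $W_\vs$.
\end{lemma}

\begin{proof}
Up to a scalar, a Specht polynomial of shape $\nu$ is a product of factors $e_{\iv1\ell}$ in disjoint sets of variables, one for each column, $\ell$ being the length of that column. It is thus a highest-weight vector of weight $\nu$. By Schur--Weyl duality, these highest-weight vectors of $V^{\otimes n}$ form a simple $\mathfrak S_n$-module, which must equal $P^\nu$. Now apply $\idpt$.
\end{proof}

On $W_\vs$, we have $\psi_\vs=\psi_{(s_1)}\otimes\cdots\otimes\psi_{(s_d)}$. By Taylor expansion, $\psi_{(s)}(e_R)$ is the Wronskian of $e_{r_1},\ldots,e_{r_s}$ divided by $0!\,1!\cdots(s-1)!$. Writing $\sigma(R)$ for the sum of the elements of $R$, we get
\begin{equation}\label{eq:wronskian}
\psi_{(s)}(e_R)=\gamma(R)\,x^{\sigma(R)-\binom{s+1}2},\qquad
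\gamma(R)=\frac{\prod_{a<b}(r_b-r_a)}{\prod_{a}(r_a-1)!\,(a-1)!}>0 .
\end{equation}

\section{Linear independence}\label{sec:positive}

Here we prove Theorems~\ref{thm:positive} and~\ref{thm:partial}(a). Both proofs remove one block at a time. The point is that an extremal coefficient of a highest-weight vector is again a highest-weight vector.

\subsection{Removing the last block}

Let $\nu$ have at most $m$ rows. Write $\vs^-=(s_1,\ldots,s_{d-1})$, and let $\nu-R$ be the sequence obtained by subtracting one from $\nu_j$ for each $j\in R$. Expand a nonzero $f\in P^\nu_\vs$ as
\[
f=\sum_{|R|=s_d}f_R\otimes e_R,\qquad f_R\in W_{\vs^-}.
\]
The \emph{support} of $f$ consists of the sets $R$ with $f_R\ne0$. Order sets of equal size by $R\le R'$ if $r_a\le r'_a$ for all $a$, and let $\cB(f)$ be the family of maximal elements of the support.

\begin{lemma}\label{lem:peel}
If $R\in\cB(f)$, then $\nu-R$ is a partition and $f_R\in P^{\nu-R}_{\vs^-}$.
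\end{lemma}

\begin{proof}
Consider the coefficient of $e_R$ in $E_jf=0$. If $j\in R$ and $j+1\notin R$, it equals $E_jf_R+f_{R^+}$, where $R^+>R$ is obtained by replacing $j$ with $j+1$; and $f_{R^+}=0$ by maximality. Otherwise, it equals $E_jf_R$. So $f_R$ is a nonzero highest-weight vector of weight $\nu-R$, and Lemma~\ref{lem:hw} applies.
\end{proof}

If $\nu$ has $c$ corners, group the indices of its nonzero rows into intervals $J_1>J_2>\cdots>J_c$ on which the row length is constant. Call $R\subset J_1\cup\cdots\cup J_c$ a \emph{strip} if it meets each $J_i$ in a final segment, possibly empty. This is exactly the condition for $\nu-R$ to be a partition. We observe that
\begin{equation}\label{eq:two}
\text{a strip contained in $J_1\cup J_2$ is determined by its size and its sum.}
\end{equation}
Indeed, at fixed size, lengthening the segment in $J_1$ trades an element of $J_2$ for a larger one.

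\begin{lemma}\label{lem:separate}
Suppose that $(\nu,\vs)$ is unfaithful and that one of the following holds:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\nu$ has at most two corners;
\item $s_d\in\{1,m-1,m\}$;
\item $\nu_3\le1$;
\item $d\le3$.
\end{enumerate}
Then $(\nu-R,\vs^-)$ is unfaithful for some strip $R$ of size $s_d$.
\end{lemma}

\begin{proof}
Take $0\ne f\in P^\nu_\vs$ with $\psi_\vs(f)=0$. We claim that $\sigma$ is injective on $\cB(f)$, which consists of strips by Lemma~\ref{lem:peel}.

In case (i), this is~\eqref{eq:two}. In case (ii), all subsets of $\iv1m$ of size $s_d$ have distinct sums. In case (iii), a strip of given size is determined by its intersection with $\{1,2\}$. As this intersection moves forward in the list $\emptyset,\{2\},\{1\},\{1,2\}$, some elements of the strip are replaced by smaller ones, so the sum decreases strictly. In case (iv), $\nu-R$ is a weight of $W_{\vs^-}$, so it has at most two columns, of lengths $\ell_1\ge\ell_2\ge0$, say. Then
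\[
\sigma(R)=\sum_j j\nu_j-\binom{\ell_1+1}2-\binom{\ell_2+1}2 ,
\]
which decreases strictly with $\ell_1$ since $\ell_1+\ell_2$ is fixed. This proves the claim.

Every maximizer of $\sigma$ on the support lies in $\cB(f)$, so there is only one, $R$. By~\eqref{eq:wronskian}, the coefficient of $x_d^{\sigma(R)-\binom{s_d+1}2}$ in $\psi_\vs(f)$ is $\gamma(R)\,\psi_{\vs^-}(f_R)$. Hence, $f_R$ is a nonzero element of $P^{\nu-R}_{\vs^-}$ killed by $\psi_{\vs^-}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Suppose that $(\lambda,\vs)$ is unfaithful. Then $P^\lambda_\vs\neq\{0\}$, so $s_i\le m$ for all $i$. We show that Lemma~\ref{lem:separate} can be applied $d$ times in a row, with $m$ kept fixed. This is a contradiction, because for $d=0$ fusion is the identity of $\bC$.

(a) We have $\lambda_1\le2$, or $\lambda_4=0$, or $\lambda_3\le1$, and each of these conditions passes to subdiagrams. They give cases (i), (ii), and (iii), respectively.

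(b) If $\mathsf e\le3$, place the valences in $\iv2{m-2}$ first. Then (ii) applies while more than three blocks remain, and (iv) applies afterwards. If $\mathsf e=4$ and $\mathsf c\le2$, first remove one such valence using (i). If $\mathsf e=5$ and $\mathsf c=1$, first remove two of them using (i). This is allowed because a rectangle with a strip removed has at most two corners.
\end{proof}

\begin{remark}
It was noticed in \cite[Rem.~2.33]{LPR} that the extremal monomials of two fused Specht polynomials can coincide for $\lambda=(3,2,2,1)$ and $\vs=(3,1,2,2)$. That pair is nevertheless faithful, as $\mathsf e=2$.
\end{remark}

\subsection{Partial fusion}

For a set $R$, let $R^{[a]}$ consist of its $a$ largest elements, and put $\sigma_a(R):=\sigma(R^{[a]})$. If $R$ is a strip, so is $R^{[a]}$. The next lemma shows that each fusion point can take care of two corners.

\begin{lemma}\label{lem:split}
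Let $\cB$ be a nonempty family of strips of size $s$ for the intervals $J_1>\cdots>J_c$, and let $r=\lceil c/2\rceil$. There are integers $0\le a_1\le\cdots\le a_r=s$ such that
\begin{equation}\label{eq:lex}
R\;\longmapsto\;\big(\sigma_{a_1}(R),\ldots,\sigma_{a_r}(R)\big)
\end{equation}
attains its lexicographic maximum on $\cB$ at exactly one strip.
\end{lemma}

\begin{proof}
For $c\le2$, this is~\eqref{eq:two}. Let $c\ge3$ and $J=J_1\cup J_2$. Let $a\in\iv0s$ be the largest integer such that every maximizer $R$ of $\sigma_a$ on $\cB$ satisfies $R^{[a]}\subset J$; the value $0$ has this property. Let $\cB'$ be the family of these maximizers. By~\eqref{eq:two}, they all have the same $R^{[a]}$.

We claim that $R\setminus R^{[a]}$ does not meet $J$ for $R\in\cB'$. Otherwise $a<s$, and the $(a+1)$-st largest element of $R$ lies in $J$. Every maximizer $R'$ of $\sigma_{a+1}$ on $\cB$ satisfies
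\[
\sigma_{a+1}(R')-\sigma_a(R')\;\ge\;\sigma_{a+1}(R)-\sigma_a(R).
\]
The two sides are the $(a+1)$-st largest elements of $R'$ and $R$. Hence $R'^{[a+1]}\subset J$, which contradicts the choice of $a$.

The sets $R\setminus R^{[a]}$, for $R\in\cB'$, are therefore distinct strips of size $s-a$ for $J_3>\cdots>J_c$. Induction gives integers $a'_1\le\cdots\le a'_{r-1}=s-a$ for this family, and we take $(a,\,a+a'_1,\ldots,a+a'_{r-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}(a)]
Let $0\ne f\in P^\lambda_\vs$. By~\eqref{eq:refine}, we must find an $r$-refinement $\vs'$ with $\psi_{\vs'}(f)\neq0$. We use induction on $d$, the case $d=0$ being trivial.

The shape $\lambda$ has at most $k$ corners. Lemma~\ref{lem:split}, applied to $\cB(f)$, gives integers $a_1\le\cdots\le a_t=s_d$ with $t\le r$, and a strip $R^0\in\cB(f)$. Each $\sigma_a$ is weakly increasing for the order $\le$, and $\sigma_{a_t}=\sigma$ is strictly increasing. Hence, $R^0$ is also the only maximizer of~\eqref{eq:lex} on the whole support of $f$.

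Put $a_0=0$, cut the last block into groups of sizes $b_j=a_j-a_{j-1}$, and fuse the $j$-th group to a variable $y_j$. Empty groups are ignored. By Laplace expansion and~\eqref{eq:wronskian}, this sends $e_R$ to
\[
\sum\pm\prod_{j=1}^t\gamma(R_j)\,y_j^{\sigma(R_j)-\binom{b_j+1}2},
\]
summed over the decompositions $R=R_1\sqcup\cdots\sqcup R_t$ with $|R_j|=b_j$. The lexicographically largest monomial comes from one decomposition only, namely $R_j=R^{[a_j]}\setminus R^{[a_{j-1}]}$. As $R$ varies, these leading monomials are ordered in the same way as the vectors~\eqref{eq:lex}.

Consequently, after this fusion of the last block of $f$, the coefficient of the leading monomial in $y_1,\ldots,y_t$ is a nonzero multiple of $f_{R^0}$. By Lemma~\ref{lem:peel} and induction, $f_{R^0}$ survives fusion along some $r$-refinement of $\vs^-$. Appending the nonzero $b_j$ to that refinement gives $\vs'$.
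\end{proof}

\section{Linear relations}\label{sec:negative}

This section gives three sources of relations: determinants, an involution, and a dimension count. We abbreviate $e_{\{i,j\}}$ as $e_{ij}$. Any relation persists in wider shapes, by the following lemma.

\begin{lemma}\label{lem:column}
If $(\lambda,\vs)$ is unfaithful and $\lambda^+$ is obtained by inserting a column of length $s$ into $\lambda$, then $(\lambda^+,(\vs,s))$ is unfaithful.
\end{lemma}

\begin{proof}
Multiplication by the Vandermonde determinant of $s$ new variables embeds $P^\lambda_\vs$ into $P^{\lambda^+}_{(\vs,s)}$, and does not change the fused polynomial.
\end{proof}

\subsection{Determinantal relations}

For a family $I$ of two-element subsets of $\iv1m$, take $\vs=(2^{|I|})$, with blocks $(y_i,z_i)$, and put
\[
f_I:=\det\big(e_R(y_i,z_i)\big)_{R\in I,\;1\le i\le|I|}\;\in\;W_\vs .
\]
This is the exterior product of the vectors $e_R\in\Lambda^2V$, so it is nonzero. If $I$ is closed downwards for $\le$, then the span of these vectors is preserved by the nilpotent operators $E_j$, and so $f_I$ is a highest-weight vector. By~\eqref{eq:wronskian}, we have
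\begin{equation}\label{eq:u}
\psi_{(2)}(e_{14})=\psi_{(2)}(e_{23})=x^2/2 .
\end{equation}
Hence, $\psi_\vs(f_I)=0$ whenever $I$ contains $\{1,4\}$ and $\{2,3\}$.

The family $I=\{\{1,2\},\{1,3\},\{1,4\},\{2,3\}\}$ gives the weight $(3,2,2,1)$, and $f_I$ is a multiple of~\eqref{eq:intro}. By Lemma~\ref{lem:hw}, this already disproves the conjecture. The family of all two-element subsets gives the weight $(m-1,\ldots,m-1)$, whence:

\begin{proposition}\label{prop:rectangle}
For $m\ge4$, the shape with $m-1$ columns of length $m$ is unfaithful.
\end{proposition}

\begin{example}
The smallest counterexample can also be checked directly from the definition of $\cF_T$. Consider
\[
T_1=\ytableaushort{124,13,23,4}\;,\qquad
T_2=\ytableaushort{123,14,24,3}\;,\qquad
T_3=\ytableaushort{134,13,24,2}\;.
\]
Fusion of a block $(y,z)$ lying in one column cancels the factor $z-y$. For a block spread over two columns, it applies $\frac12(\partial_z-\partial_y)$ before setting $y=z$. With $a=x_2-x_1$, $b=x_3-x_1$, and $c=x_4-x_1$, this gives
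\begin{align*}
2\cF_{T_1}&=ac\,(b-a)(a^2+3bc-3ab),\\
2\cF_{T_2}&=ab\,(c-a)(a^2+3bc-3ac),\\
\cF_{T_3}&=a^4(b-c).
\end{align*}
Expanding, we find the relation $2\cF_{T_1}-2\cF_{T_2}=\cF_{T_3}$.
\end{example}

\subsection{The Lagrangian involution}

Take $m=2s$ and $\vs=(s^d)$. By the Pieri rule, $W_\vs$ is a direct sum of simple modules $W_T$, indexed by the chains
\[
T=(\emptyset=\nu^0\subset\nu^1\subset\cdots\subset\nu^d)
\]
of shapes with at most $m$ rows in which each step adds $s$ boxes in distinct rows. Here $W_T$ is the intersection, over $i$, of the $\nu^i$-isotypic components for the action of $\GL(V)$ on the first $i$ factors. Highest-weight vectors $g_T\in W_T$, for the chains ending at $\lambda$, form a basis of $P^\lambda_\vs$. The \emph{dual chain} $T^*$ consists of the shapes $(i-\nu^i_m,\ldots,i-\nu^i_1)$.

\begin{proposition}\label{prop:involution}
Suppose that $\lambda_j+\lambda_{m+1-j}=d$ for all $j\in\iv1m$. The dimension of the kernel of $\psi_\vs$ on $P^\lambda_\vs$ is at least half the number of chains $T$ ending at $\lambda$ with $T^*\ne T$.
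\end{proposition}

\begin{proof}
For $|R|=s$, set $R^*:=\{m+1-j\;|\;j\in\iv1m\setminus R\}$, and define an involution of $\Lambda^sV$ by $\iota(e_R):=e_{R^*}$. From the action on the basis, we have
\[
\iota\,E_{j,j+1}=E_{m-j,m-j+1}\,\iota,\qquad \iota\,E_{j+1,j}=E_{m-j+1,m-j}\,\iota .
\]
In particular, $\iota$ commutes with $E:=\sum_jE_j$, which acts on $V$ as $\mathrm d/\mathrm dx$. Since $\exp(xE)$ translates all variables by $x$, Equation~\eqref{eq:wronskian} shows that $\psi_{(s)}(w)(x)$ is a fixed multiple of the coefficient of $e_{\iv1s}$ in $\exp(xE)w$. As $\iv1s^*=\iv1s$, we conclude that $\psi_{(s)}\circ\iota=\psi_{(s)}$. This is the linear form of \cite[Lem.~8]{HeSZ}.

The map $\iota^{\otimes i}$ sends highest-weight vectors of weight $\nu$ to highest-weight vectors of weight $(i-\nu_m,\ldots,i-\nu_1)$. It permutes the lowering operators, so it also matches the corresponding isotypic components. Therefore, $\iota^{\otimes d}g_T$ is a nonzero multiple of $g_{T^*}$, and by assumption $T^*$ ends at $\lambda$ when $T$ does. The vectors $g_T-\iota^{\otimes d}g_T$, one for each pair $\{T,T^*\}$ with $T\ne T^*$, are linearly independent and killed by $\psi_\vs$.
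\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Encode $\nu^i$ by the vector $\eta^i\in\bZ^i$ of its first $i$ column lengths, zeros included, each decreased by $s$. Chains become Gelfand--Tsetlin patterns: each $\eta^i$ has sum zero, and $\eta^{i+1}_j\ge\eta^i_j\ge\eta^{i+1}_{j+1}$. Duality reverses each $\eta^i$ and changes its sign.

For the third pair, $\eta^6=(s,s,s,-s,-s,-s)$, and the patterns have the form
\begin{gather*}
\eta^5=(s,s,0,-s,-s),\qquad \eta^4=(s,a,-a,-s),\\
\eta^3=(u,q,-u-q),\qquad\eta^2=(v,-v),\qquad\eta^1=(0).
\end{gather*}
The rows $\eta^4$ and $\eta^5$ encode the first two shapes of the theorem. Only $\eta^3$ can fail to be self-dual, and duality changes the sign of $q$. For $q\ge0$, the interlacing conditions read
\[
q\le a\le u,\qquad q\le v\le u,\qquad u\le s-q .
\]
If $1\le a\le s-1$, then $q=v=1$ and $u=a$ is a solution. So all three pairs have a chain which is not self-dual, and Proposition~\ref{prop:involution} shows that they are unfaithful.

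For the third pair, the number of patterns with a given $0\le q\le s/2$ is
\[
N_q=\sum_{u=q}^{s-q}(u-q+1)^2=\binom{s-2q+4}4-\binom{s-2q+2}4 .
\]
The sum over $q\ge1$ telescopes to $\binom{s+2}4$, which is thus a lower bound for the dimension of the kernel. Finally, $\dim P^\lambda_\vs=N_0+2\binom{s+2}4=\binom{s+4}4+\binom{s+2}4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Item (a) combines Theorem~\ref{thm:positive}(a) with Theorem~\ref{thm:negative} for $s=2$. In (b), the condition is sufficient by Theorem~\ref{thm:positive}(b). It is necessary by the first pair in Theorem~\ref{thm:negative} and Lemma~\ref{lem:column}. In (c), Theorem~\ref{thm:positive}(a) forces $\lambda=(3,2,2,1)$, and Theorem~\ref{thm:positive}(b) then forces four valences equal to two.
\end{proof}

\subsection{A dimension count}

With four or more columns, the modules can be too large to fit in the available space of polynomials.

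\begin{proposition}\label{prop:count}
Let $\lambda$ have column lengths $m=\mu_1\ge\cdots\ge\mu_k\ge1$, and let $r\ge1$ and $D>k$. There are valences $\vs$, at most $D$ in number, such that $P^\lambda_\vs\ne\{0\}$ and
\begin{equation}\label{eq:ratio}
\frac{\dim\psi^{(r)}_\vs(P^\lambda_\vs)}{\dim P^\lambda_\vs}\;\le\;(2k^2m^3)^{rD}\;\prod_{j=1}^k\Big(\frac D{\mu_j}\Big)^{D-k}.
\end{equation}
\end{proposition}

\begin{proof}
We sum over all $\vs\in\bZ_{\ge0}^D$ with total $n$, ignoring zero valences. Transposition identifies the tableaux in the sets $\RSYT$ with the semistandard tableaux of shape $\mu$ and entries at most $D$. By Weyl's formula, with $\mu_j=0$ for $j>k$,
\[
\sum_\vs\dim P^\lambda_\vs=\prod_{1\le i<j\le D}\frac{\mu_i-\mu_j+j-i}{j-i}\;\ge\;\prod_{i=1}^k\Big(\frac{\mu_i}D\Big)^{D-k},
\]
where we kept only the factors with $i\le k<j$.

By~\eqref{eq:refine}, the rank of $\psi^{(r)}_\vs$ is at most the sum of the ranks of the maps $\psi_{\vs'}$ over the $r$-refinements $\vs'$. A pair $(\vs,\vs')$ is specified by $rD$ integers in $\iv0n$, so there are at most $(2km)^{rD}$ pairs. Each $\psi_{\vs'}$ takes values in the polynomials in at most $rD$ variables of degree at most $\sum_j\binom{\mu_j}2<km^2$. Its rank is therefore at most $(km^2)^{rD}$. Hence $\sum_\vs\dim\psi^{(r)}_\vs(P^\lambda_\vs)\le(2k^2m^3)^{rD}$, and~\eqref{eq:ratio} follows by comparing the two sums.
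\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}(b)]
Take $k$ columns of length $m$ and $D=k^2+1$. The exponent of $m$ in~\eqref{eq:ratio} is $3rD-k(D-k)\le k^2-D=-1$. Let $m\to\infty$.
\end{proof}

\begin{corollary}\label{cor:four}
There is an absolute constant $m_0\ge4$ such that every shape having four columns with lengths in $[\ell^{3/4},\ell]$, the longest of length $\ell\ge m_0$, is unfaithful.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:column}, we may assume that there are no other columns. The product of the four lengths is at least $\ell^{13/4}$. With $k=4$, $r=1$, and $D=56$, the right-hand side of~\eqref{eq:ratio} is at most an absolute constant times $\ell^{168-169}$.
\end{proof}

\section{Faithful shapes --- Proof of Theorem~\ref{thm:shapes}}\label{sec:shapes}

Faithfulness does not pass to subdiagrams: it will turn out that $(3,2,2,2)$ is faithful, although it contains $(3,2,2,1)$. To prove faithfulness of such shapes, we use the stabilizer of a highest-weight line in place of leading monomials.

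\subsection{Shapes with four rows}

Let $m=4$ and $Z:=\Lambda^2V$.

\begin{lemma}\label{lem:orbit}
Let $\lambda$ be an unfaithful shape with four rows.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $\lambda_1=\lambda_2$, then $\lambda_4\ge2$.
\item If $\lambda_1=\lambda_2=\lambda_3$ or $\lambda_2=\lambda_3=\lambda_4$, then $\lambda_4\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\ne f\in P^\lambda_\vs$ satisfy $\psi_\vs(f)=0$. Place the valences equal to two first, and let $p$ be their number. Then $W_\vs=Z^{\otimes p}\otimes W'$, and we view $f$ as a multilinear map $(Z^*)^p\to W'$. By~\eqref{eq:wronskian} and~\eqref{eq:u}, the map $\psi_{(s)}$ is injective for $s\in\{1,3,4\}$, and the kernel of $\psi_{(2)}$ is spanned by $u:=e_{14}-e_{23}$. So $\psi_\vs(f)=0$ means that $f(\xi_1,\ldots,\xi_p)=0$ whenever all the $\xi_i$ annihilate $u$.

The line $\bC f$ is stabilized by the parabolic subgroup $Q\subset\GL(V)$ whose Lie algebra is spanned by the $E_{ij}$ with $i\le j$ or $\lambda_i=\lambda_j$. Hence, $f(\xi_1,\ldots,\xi_p)=0$ whenever all the $\xi_i$ annihilate a common vector of the orbit $Qu$. We compute
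\begin{gather*}
E_{24}u=e_{12},\qquad E_{12}u=-e_{13},\qquad E_{11}u=e_{14},\qquad E_{22}u=-e_{23},\\
E_{21}u=-E_{43}u=e_{24},\qquad E_{31}u=E_{42}u=e_{34}.
\end{gather*}
In case (i), the stabilizer of the flag $\langle e_1,e_2\rangle\subset\langle e_1,e_2,e_3\rangle$ lies in $Q$. It preserves $U:=\langle e_{12},e_{13},e_{14},e_{23},e_{24}\rangle$, and by these formulas its orbit through $u$ is dense in $U$. In case (ii), the formulas show that $Qu$ is dense in $U:=Z$. Put $\ell:=\dim U\in\{5,6\}$.

The tuples $(w,\xi_1,\ldots,\xi_p)$ with $w\in U\setminus\{0\}$ and $\xi_i(w)=0$ for all $i$ form a vector bundle over $U\setminus\{0\}$. The polynomial $f$ vanishes over a dense subset of the base, hence on the whole bundle. Any family of linear forms spanning a space of dimension less than $\ell$ annihilates a nonzero vector of $U$. It follows that
\begin{equation}\label{eq:rank}
f(\xi_1,\ldots,\xi_p)=0\qquad\text{whenever}\quad\dim\langle\xi_1,\ldots,\xi_p\rangle<\ell .
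\end{equation}

The tensors with property~\eqref{eq:rank} form a $\GL(Z)$-submodule of $Z^{\otimes p}\otimes W'$, where $\GL(Z)$ acts trivially on $W'$. This submodule contains no copy of $\Sch_\pi Z$ such that $\pi$ has fewer than $\ell$ rows. Indeed, the highest-weight vector of such a copy involves only $\ell-1$ basis vectors of $Z$, so it is nonzero on a tuple drawn from the $\ell-1$ dual basis vectors.

If $\pi\vdash p$ has at least $\ell$ rows, then $\Sch_\pi Z$ is a summand of $\Lambda^\ell Z\otimes Z^{\otimes(p-\ell)}$ by the Pieri rule. Restricting to $\GL(V)$, we deduce that $\Sch_\lambda V$ occurs in $\Lambda^\ell Z\otimes V^{\otimes(n-2\ell)}$. Now $\Lambda^6Z=\det^3=\Sch_{(3,3,3,3)}V$ and $\Lambda^5Z=Z^*\otimes\det^3=\Sch_{(3,3,2,2)}V$. By the Pieri rule again, $\lambda$ contains $(3,3,2,2)$ in case (i) and $(3,3,3,3)$ in case (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shapes}(a)]
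A shape having one of the three triples of columns is unfaithful, by Theorem~\ref{thm:negative} with $s=2$ and Lemma~\ref{lem:column}. Suppose that $\lambda$ has none of them, so that $\lambda_4\le2$. If $\lambda_4=0$, Theorem~\ref{thm:positive}(a) applies. Otherwise, $\lambda$ does not have columns of both lengths $3$ and $1$, that is,
\[
\lambda_3=\lambda_4\qquad\text{or}\qquad\lambda_1=\lambda_2 .
\]
If $\lambda_4=1$, then $\lambda$ is faithful by Theorem~\ref{thm:positive}(a) in the first case, and by Lemma~\ref{lem:orbit}(i) in the second. If $\lambda_4=2$, there is also no column of length $2$, so $\lambda_2=\lambda_3$. Then $\lambda$ is faithful by Lemma~\ref{lem:orbit}(ii).
\end{proof}

\subsection{The number of faithful shapes}

\begin{proof}[Proof of Theorem~\ref{thm:shapes}(b)]
Let $\lambda\vdash n$ be faithful, with column lengths $m=\mu_1\ge\mu_2\ge\cdots$. By Proposition~\ref{prop:rectangle} and Lemma~\ref{lem:column}, each length $\ell\ge4$ occurs at most $\ell-2$ times. So the number of columns with lengths in $\iv4{m_0-1}$ is bounded. By Corollary~\ref{cor:four}, we have $\mu_{j+3}<\mu_j^{3/4}$ whenever $\mu_j\ge m_0$. Hence, for $i\in\{1,2,3\}$ and $j\ge0$,
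\[
\mu_{3j+i}\ge m_0\quad\Longrightarrow\quad\mu_{3j+i}\le m^{(3/4)^j}\le n^{(3/4)^j}.
\]
There are thus $O(\log\log m)$ columns of length at least $m_0$. Since $\lambda_4$ counts the columns of length at least four, the first claim follows.

The same bound leaves at most $\prod_{j\ge0}n^{3(3/4)^j}=n^{12}$ choices for the columns of length at least $m_0$. There are $O(1)$ choices for those with lengths in $\iv4{m_0-1}$, and $O(n^2)$ choices for those of lengths two and three. The number of columns of length one is then determined by $n$.
\end{proof}

\begin{remark}\label{rem:open}
Our results settle the conjecture, but they do not list all faithful shapes with five or more rows. For instance, we do not know whether the three-column rectangles of odd height $m\ge5$ are faithful. For $k\ge5$, we also do not know the least $r$ for which Theorem~\ref{thm:partial}(a) holds, only that it lies between $k/3$ and $\lceil k/2\rceil$.
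\end{remark}

\end{document}
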